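\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Th}{\underline{\Theta}}
\newcommand{\Pucci}{\mathcal{M}^{-}_{\lambda,\Lambda}}
\newcommand{\es}{\varepsilon_\star}

\title[Sharp Hessian integrability in the plane]
{A short proof of the sharp Hessian integrability estimate in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if $u$ is a continuous viscosity supersolution of a
$(\lambda,\Lambda)$-elliptic equation in $B_1\subset\R^2$, with
$\lambda<\Lambda$, then its Hessian lies in weak $L^{\es}(B_{1/2})$ for
$$\es=\frac{2}{\frac{\Lambda}{\lambda}+1},$$
and need not lie in $L^{\es}(B_{1/2})$. This gives a short proof of the planar
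$W^{2,\varepsilon}$ estimates of Nascimento and Teixeira, and includes the
endpoint. We integrate the classical area inequality for contact sets with
respect to the opening of the paraboloids, against a weight that turns the bound
on the Jacobian into an exact derivative.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Uniform ellipticity alone forces a small power of the Hessian of a solution to be
integrable, however rough the coefficients are. This is the $W^{2,\varepsilon}$
estimate, due to Lin \cite{Lin} for linear equations and to Caffarelli
\cite{Caff,CC} for fully nonlinear ones. Its one-sided form concerns viscosity
supersolutions,
\begin{equation}\label{eq}
  \Pucci(D^2u)\le 0\quad\text{in }B_1,
\end{equation}
and bounds the function $\Th_u(x)$, the least opening of a concave paraboloid that
touches $u$ from below at $x$.

The size of the exponent matters because, as Armstrong, Silvestre and Smart
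\cite{ASS} showed, it bounds from below the codimension of the singular set of
solutions to $F(D^2u)=0$ when $F$ is $C^1$. Write
$$
  \kappa:=\frac{\Lambda}{\lambda},\qquad \es:=\frac{2}{\kappa+1}.
$$
They gave a planar example in which no exponent above $\es$ is admissible, and
conjectured that $\es$ is optimal \cite[Remark 3.3 and Conjecture 3.4]{ASS}.

Lower bounds polynomial in $1/\kappa$ were found by Le \cite{Le}, and Mooney
\cite{Mooney} reached the correct order $1/\kappa$ in the plane. Nascimento and
Teixeira refined his iteration in \cite{NT1}, and proved in \cite[Theorem 1]{NT2}
that the optimal planar exponent satisfies
\begin{equation}\label{NT}
  \frac{1.629}{\kappa+1}<\varepsilon(\lambda,\Lambda)\le\frac{2}{\kappa+1}.
\end{equation}
Recently they settled the planar conjecture in \cite{NT3}, by proving the estimate
for every exponent below $\es$. That paper also treats higher dimensions, which we
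do not. We give a much shorter proof of the planar results, in the following form.

\begin{theorem}\label{main}
Let $0<\lambda<\Lambda$ and $B_1\subset\R^2$.
\begin{enumerate}
\item[(i)] If $u\in C(\overline B_1)$ satisfies \eqref{eq}, then for all $T>0$
\begin{equation}\label{weak}
  \big|\{\Th_u>8\|u\|_{L^\infty(B_1)}T\}\cap B_{1/2}\big|
  \le \pi\,\frac{\kappa+3}{\kappa-1}\,T^{-\es}.
\end{equation}
Moreover $u\in W^{2,\varepsilon}(B_{1/2})$ for every $0<\varepsilon<\es$, in the
sense that
\begin{equation}\label{strong}
  \int_{B_{1/2}}\big(\Th_u^{\,\varepsilon}+|D^2u|^\varepsilon\big)\,dx
  \le C(\kappa,\varepsilon)\,\|u\|_{L^\infty(B_1)}^\varepsilon .
\end{equation}
\item[(ii)] There is $u\in C(\overline B_1)$ satisfying \eqref{eq} for which
neither $\Th_u$ nor $|D^2u|$ belongs to $L^{\es}(B_{1/2})$.
\end{enumerate}
In particular, the supremum $\varepsilon(\lambda,\Lambda)$ of the admissible
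exponents equals $\es$, and \eqref{NT} holds.
\end{theorem}

Here $D^2u$ is the approximate pointwise Hessian, whose existence almost everywhere
is part of the statement. The main theorems of \cite{NT3} concern exponents strictly
below the critical one, and we have not seen the endpoint bound \eqref{weak}
elsewhere.

We close the introduction with the ingredients of the proof and their origin. We
slide paraboloids, as in Cabr\'e \cite{Cabre} and Savin \cite{Savin}, and we
localize by Mooney's device of capping $u$ with a concave paraboloid
\cite{Mooney}. The idea of keeping the negative eigenvalue in the Jacobian until
after an integration in the opening is that of \cite{NT3}. Similar integrations
appear in the representation of Burkholder's functional in \cite{BMS} (see also
\cite{MTY}) and in the work \cite{HM} on harmonic measure.

The proofs in \cite{Mooney,NT1,NT2,NT3} all estimate the \emph{new} contact points
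gained between two openings. This requires convex envelopes, a lemma separating new
contacts from old ones, and a lemma on the expansion of vertex sets. The resulting
inequalities are then iterated and optimized or, in \cite{NT3}, stratified by the
index of the Hessian and integrated with a terminal cutoff. Two observations remove
these steps. First, it is enough to apply the area formula to the \emph{whole}
contact set, with a full disc of vertices (Lemma \ref{area}). Second, at the
exponent $\es$ the weighted bound on the Jacobian is the derivative of a square,
see \eqref{identity}, so nothing is left to optimize.

\section{Preliminaries}

The Pucci operator is
$\Pucci(M)=\lambda\sum_{e_i>0}e_i+\Lambda\sum_{e_i<0}e_i$, where the $e_i$ are the
eigenvalues of the symmetric matrix $M$. We write $|M|=\max|e_i|$. For a
$2\times2$ matrix with eigenvalues $-\mu\le\nu$,
\begin{equation}\label{cone}
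  \Pucci(M)\le0\quad\Longrightarrow\quad \mu\ge0\ \text{ and }\ \nu\le\kappa\mu .
\end{equation}
A continuous function $v$ is a \emph{supersolution} if $\Pucci(D^2\psi(x))\le0$
whenever a $C^2$ function $\psi$ touches $v$ locally from below at $x$. Minima of
two supersolutions, and uniform limits of supersolutions, are supersolutions
\cite[Chapter 2]{CC}. If a supersolution $v$ has a second order Taylor expansion at
$x$, then $\Pucci(D^2v(x))\le0$, as one sees by testing with the Taylor polynomial
minus $\delta|\cdot-x|^2$.

We call $v$ \emph{semiconcave} if $v-\frac L2|x|^2$ is concave for some $L>0$. We
use two classical theorems \cite{EG}. By Alexandrov's theorem, a convex or concave
function has a second order Taylor expansion at almost every point. By the area
formula, $|\Phi(E)|\le\int_E|\det D\Phi|$ for smooth $\Phi:\R^2\to\R^2$ and Borel
sets $E$.

For $v\in C(\overline B_1)$ and $x\in B_1$, let $\Th_v(x)\in[0,\infty]$ be the
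infimum of those $a>0$ for which some $p\in\R^2$ satisfies
\begin{equation}\label{touch}
  v(z)\ge v(x)+p\cdot(z-x)-\frac a2|z-x|^2\quad\text{for all }z\in B_1 .
\end{equation}
The contact sets are $A_t(v):=\{x\in B_1:\Th_v(x)\le t\}$. Wherever $v$ has a second
order expansion and $\Th_v$ is finite, $D^2v\ge-\Th_v I$. We also have
\begin{equation}\label{lsc}
  \Th_v(x)\le\liminf_{j\to\infty}\Th_{v_j}(x_j)
  \quad\text{if $v_j\to v$ uniformly in $\overline B_1$ and $x_j\to x\in B_1$.}
\end{equation}
Indeed, if $a$ exceeds the right side, then along a subsequence \eqref{touch} holds
for $v_j$ at $x_j$ with slopes $p_j$. Taking $z=x_j+\frac12(1-|x|)\,p_j/|p_j|$ shows
that the $p_j$ are bounded, and we can pass to the limit. In particular $\Th_v$ is
lower semicontinuous, hence Borel.

Throughout, $q(x):=\frac12(1-|x|^2)$.

\section{A measure estimate for contact sets}

The following lemma does not use the equation. It is the usual
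Alexandrov--Bakelman--Pucci area inequality, extended to semiconcave functions by
mollification as in the proof of Jensen's lemma \cite[Lemma A.3]{CIL}.

\begin{lemma}\label{area}
Let $v$ be semiconcave in $\R^2$, with $v\le q$ in $B_1$ and $v=q$ on
$\partial B_1$. Then for every $t>1$,
\begin{equation}\label{abp}
  \pi\Big(1-\frac1t\Big)^2\le\int_{A_t(v)}\det\Big(I+\frac{D^2v}{t}\Big)\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Let $|y|<1-1/t$. The strictly convex function $q+\frac t2|\cdot-y|^2$ has its
minimum at $\frac{t}{t-1}y\in B_1$. By the hypotheses on $v$, the function
$v+\frac t2|\cdot-y|^2$ is therefore smaller at that point than anywhere on
$\partial B_1$.

Let $v_j=v*\rho_j$ be the standard mollifications of $v$. They converge to $v$
uniformly in $\overline B_1$, and $D^2v_j\le LI$. Also $D^2v_j\to D^2v$ at every
point where $v$ has a second order expansion, as one sees by integrating the
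expansion against $D^2\rho_j$. For large $j$, the minimum of
$v_j+\frac t2|\cdot-y|^2$ over $\overline B_1$ is attained at an interior point $x$.
Then $x\in A_t(v_j)$ and $y=\Phi_j(x):=x+\nabla v_j(x)/t$.

Thus each point of $B_{1-1/t}$ lies in $\Phi_j(A_t(v_j))$ for all large $j$. On
$A_t(v_j)$ we have $0\le D\Phi_j\le(1+L/t)I$. Fatou's lemma and the area formula
give
$$
  \pi\Big(1-\frac1t\Big)^2\le\liminf_{j\to\infty}\big|\Phi_j(A_t(v_j))\big|
  \le\liminf_{j\to\infty}\int_{A_t(v_j)}\det\Big(I+\frac{D^2v_j}{t}\Big)\,dx .
$$
By \eqref{lsc}, a point outside $A_t(v)$ lies outside $A_t(v_j)$ for large $j$. The
integrands are nonnegative and uniformly bounded, so the reverse Fatou lemma yields
\eqref{abp}.
\end{proof}

\section{Integration in the opening}

The next lemma is the main step. Note that $0<\es<1$, because $\kappa>1$.

\begin{lemma}\label{decay}
Let $v$ be as in Lemma \ref{area}, and suppose that it is a supersolution in $B_1$.
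Then for every $T>0$,
$$
  |B_1\setminus A_T(v)|\le\pi\,\frac{\kappa+3}{\kappa-1}\,T^{-\es}.
$$
\end{lemma}

\begin{proof}
We may assume $T>1$, since otherwise the right side exceeds $|B_1|$. Let $-\mu(x)$
be the least eigenvalue of $D^2v(x)$. At almost every $x\in A_t(v)$ we have
$0\le\mu\le t$, and \eqref{cone} gives
$$
  0\le\det\Big(I+\frac{D^2v}{t}\Big)
  \le\Big(1-\frac\mu t\Big)\Big(1+\frac{\kappa\mu}{t}\Big).
$$
Since $2/\es=\kappa+1$, the product rule gives
\begin{equation}\label{identity}
  \es\,t^{\es-1}\Big(1-\frac\mu t\Big)\Big(1+\frac{\kappa\mu}{t}\Big)
  =\frac{d}{dt}\bigg[\,t^{\es}\Big(1-\frac\mu t\Big)^2\bigg].
\end{equation}
The bracket is nonnegative, and at $t=T$ it is at most $T^{\es}$ if $0\le\mu\le T$.
Multiply \eqref{abp} by $\es t^{\es-1}$ and integrate over $1<t<T$. By Tonelli's
theorem and \eqref{identity},
\begin{align*}
  \pi\int_1^T\es t^{\es-1}\Big(1-\frac1t\Big)^2dt
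  &\le\int_{A_T(v)}\int_{\max\{1,\Th_v(x)\}}^{T}
     \frac{d}{dt}\bigg[\,t^{\es}\Big(1-\frac{\mu(x)}{t}\Big)^2\bigg]\,dt\,dx\\
  &\le T^{\es}\,|A_T(v)| .
\end{align*}
As $(1-1/t)^2\ge1-2/t$, the left side is at least
$$
  \pi\Big(T^{\es}-1-\frac{2\es}{1-\es}\Big)
  =T^{\es}|B_1|-\pi\,\frac{\kappa+3}{\kappa-1}.
$$
Dividing by $T^{\es}$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
We may assume $u\not\equiv0$. Put
$w:=\frac14+u/(8\|u\|_{L^\infty(B_1)})$, so that $\frac18\le w\le\frac38$. For
$k\ge25$ and $x\in\R^2$, define
$$
  w_k(x):=\min_{z\in\overline B_1}\big\{w(z)+k|x-z|^2\big\},
  \qquad v_k:=\min\{w_k,q\}.
$$
Both functions are semiconcave, since subtracting $k|x|^2$ leaves a minimum of
concave functions. For $x\in\overline B_1$, a minimizer $z$ satisfies
$|x-z|\le\frac1{2\sqrt k}\le\frac1{10}$. Hence $w_k\to w$ uniformly in
$\overline B_1$. Moreover $w_k$ is a supersolution in $B_{9/10}$: if $\psi$ touches
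$w_k$ from below at $x\in B_{9/10}$, then $\psi(\cdot+x-z)-k|x-z|^2$ touches $w$
from below at $z\in B_1$.

Since $w_k\ge\frac18$, we have $v_k=q$ for $|x|\ge\frac{\sqrt3}{2}$, and
$\frac{\sqrt3}{2}<\frac9{10}$. So $v_k$ is a supersolution in all of $B_1$, and
Lemma \ref{decay} applies to it. The $v_k$ converge uniformly in $\overline B_1$ to
$v:=\min\{w,q\}$, so by \eqref{lsc} and Fatou's lemma
$$
  |\{\Th_v>T\}|\le\liminf_{k\to\infty}|\{\Th_{v_k}>T\}|
  \le\pi\,\frac{\kappa+3}{\kappa-1}\,T^{-\es}.
$$
Now $v\le w$ in $B_1$, with equality in $B_{1/2}$, where $q>\frac38$. Thus
$\Th_w\le\Th_v$ in $B_{1/2}$, and \eqref{weak} follows. Integrating this tail bound
gives the estimate for $\Th_u$ in \eqref{strong}.

It remains to check the standard fact that $D^2u$ exists and $|D^2u|\le\kappa\Th_u$
almost everywhere in $\{\Th_u<\infty\}$. By $D^2u(x)$ we mean the Hessian of the
quadratic polynomial, necessarily unique, that agrees with $u$ up to
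$o(|z-x|^2)$ as $z\to x$ in a set of density one at $x$. For rational $t>0$, let
$\Gamma$ be the supremum of all paraboloids with Hessian $-tI$ that lie below $u$ in
$B_1$. Then $\Gamma+\frac t2|x|^2$ is convex, $\Gamma\le u$, and $\Gamma=u$ on
$\{\Th_u<t\}$. Almost every point of this set is a density point at which $\Gamma$
has a second order expansion. There $D^2u=D^2\Gamma\ge-tI$, and
$\Pucci(D^2\Gamma)\le0$ because $\Gamma$ touches $u$ from below. By \eqref{cone},
$|D^2u|\le\kappa t$. Letting $t$ range over the positive rationals completes the
proof.
\end{proof}

\section{Sharpness analysis}

We use the radial profile of \cite[Remark 3.3]{ASS}. Placing it in discs of many
different sizes produces a single function that fails at the endpoint.

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Choose pairwise disjoint closed discs $\overline B_{r_j}(x_j)\subset B_{1/2}$ with
\begin{equation}\label{discs}
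  \sum_j r_j^2\log\frac1{r_j}=\infty .
\end{equation}
To do so, take infinitely many disjoint squares in $B_{1/2}$. Cut a square of side
$\ell$ into $N^2$ equal squares, and put a disc of radius $\ell/(4N)$ at the center
of each. These discs contribute $\frac{\ell^2}{16}\log\frac{4N}{\ell}$ to the sum,
which exceeds $1$ if $N$ is large. Disjointness gives $\sum r_j^2<\infty$.

Let
$$
  \phi(s):=\frac{s^{1-\kappa}-1}{\kappa-1}+\frac{s^2-1}{2}\quad(0<s\le1),
  \qquad \phi(s):=0\quad(s\ge1),
$$
and $\phi(0):=+\infty$. This function is nonnegative and $C^1$ on $(0,\infty)$.
Define
$$
  u(x):=-\frac{|x|^2}{2}
  +\sum_j\min\Big\{r_j,\ r_j^2\,\phi\Big(\frac{|x-x_j|}{r_j}\Big)\Big\}.
$$
The terms are continuous, have disjoint supports and are bounded by $r_j\to0$, so the
series converges uniformly. To see that $u$ is a supersolution it therefore suffices
to consider a partial sum.

Outside its discs, the partial sum equals $-|x|^2/2$. In the $j$th open disc it is
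the minimum of $r_j-|x|^2/2$, which is the smaller function near $x_j$, and a
function whose Hessian has eigenvalues
\begin{equation}\label{eigen}
  \kappa s^{-\kappa-1}\quad\text{and}\quad -s^{-\kappa-1},
  \qquad s:=|x-x_j|/r_j .
\end{equation}
Both are supersolutions. Near the boundary circle the partial sum is $C^1$. A test
function $\psi$ touching from below at a point of the circle thus agrees with
$-|x|^2/2$ to first order there, and lies below it outside the disc. Hence
$D^2\psi\,e\cdot e\le-|e|^2$ for all $e$ in a half-plane, so $D^2\psi\le-I$. This
proves that $u$ satisfies \eqref{eq}.

Since $\phi(s)\le s^{1-\kappa}/(\kappa-1)$, the truncation is inactive for
$s>s_j:=(r_j/(\kappa-1))^{1/(\kappa-1)}$. Where $s_j<s<1$, both $\Th_u$ and $|D^2u|$
are at least $s^{-\kappa-1}$ by \eqref{eigen}. As $(\kappa+1)\es=2$, the integral of
the $\es$th power of either function over the $j$th disc is at least
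$$
  2\pi r_j^2\int_{s_j}^1\frac{ds}{s}
  =\frac{2\pi}{\kappa-1}\,r_j^2\log\frac{\kappa-1}{r_j}.
$$
The sum over $j$ diverges by \eqref{discs}.
\end{proof}

\end{document}
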